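\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Monotone Martingale Transport Plans\\ and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof that two laws on the line in convex order have exactly one left-monotone martingale coupling, and that this coupling is optimal under the martingale Spence--Mirrlees condition. Optimal couplings are shown to be left-monotone by one explicit perturbation. Uniqueness follows from the fact that a convex function has no interior peak. The marginals may have atoms.
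\end{abstract}

\section{Introduction}

A central theme of optimal transport is that optimal plans can be recognized from the geometry of their support, as in Brenier's theorem \cite{Br91}. On the real line the picture is very simple: two laws have exactly one monotone coupling, and it is optimal for all performance functions of Spence--Mirrlees type.

Questions from robust finance \cite{HoNe12,BeHePe13,GaHeTo14} led to a version of the transport problem in which the coupling has to be a martingale. Beiglb\"ock and Juillet \cite{BeJu16} found the counterpart of the monotone coupling in this setting. They proved that there is exactly one \emph{left-monotone} martingale coupling and that it is optimal for a class of functions of $y-x$. Henry-Labord\`ere and Touzi \cite{HeTo16} extended optimality to the martingale Spence--Mirrlees condition, under assumptions on the marginals. Beiglb\"ock, Henry-Labord\`ere and Touzi \cite{BeHeTo17} removed these assumptions, and gave a new proof of uniqueness for atomless initial laws.

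The existing proofs draw on a fair amount of theory. In \cite{BeHeTo17}, optimizers are shown to be left-monotone by means of the monotonicity principle, which comes either from Kellerer's duality theorem \cite{Ke84,BeJu16} or from martingale duality \cite{BeHePe13,Za15}. For uniqueness, \cite{BeJu16} compares a left-monotone plan with a plan built from shadow measures. The proof in \cite{BeHeTo17} represents the plan by two graphs, turns these into a barrier for Brownian motion and applies an argument of Loynes \cite{Lo70}; see also \cite{BeJu21,BrHu21}. Griessler \cite{Gr16} deduces uniqueness from shadows and from the sufficiency of finite optimality, which in turn needs the decomposition into irreducible components and a construction of dual functions. Potential functions have simplified the theory of shadows \cite{BeHoNo22} and give an explicit construction of the coupling \cite{HoNo22}.

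Here we prove the optimality and uniqueness theorems of \cite[Sections 3 and 4]{BeHeTo17} without any of these tools. Apart from standard measure theory, we use only that the set of martingale couplings is non-empty and compact. There are two steps.

In Section \ref{sec:monotone} we improve all forbidden configurations of a plan at once. The three-point exchange is the one used in \cite{BeJu16,BeHeTo17}, and the idea of integrating such exchanges against a measure whose marginals are dominated by the plan is found in \cite{GaMc96,BeJu16}. Our observation is that this measure can simply be written down, so that no monotonicity principle is needed to produce it.

In Section \ref{sec:unique} we show that a left-monotone plan minimizes the expectation of $|Y-k|\one_{\{X\le s\}}$ for all $s$ and $k$. This property is known \cite[Theorem 1.8]{BeJu16}, and it is also the route to uniqueness in \cite{Gr16}, which is the closest earlier work. Our contribution is to obtain it in a few lines from the definition, by the usual comparison argument for obstacle problems. (Such problems appear in the related context of Root's embedding in \cite{CoWa13}.)

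\section{Martingale optimal transport}

Let $(X,Y)$ be the coordinates on $\R^2$. Throughout, $\mu$ and $\nu$ are probability measures on $\R$ with finite first moments, and $\mu\preceq\nu$ in convex order, i.e.\ $\mu(g)\le\nu(g)$ for all convex $g$. We write $\Mc(\mu,\nu)$ for the set of probability measures $\P$ on $\R^2$ with marginals $\mu$ and $\nu$ such that $\E^\P[Y|X]=X$, or equivalently
\begin{equation}\label{eq:mart}
 \E^\P[h(X)(Y-X)]=0\quad\text{for all bounded Borel }h.
\end{equation}
This set is non-empty by Strassen's theorem \cite{St65}, and it is compact for weak convergence \cite[Proposition 2.4]{BeHePe13}. We denote by $(\P_x)_{x\in\R}$ a Borel disintegration of $\P$ with respect to $X$, and by $\supp$ the closed support of a measure.

A \emph{performance function} is a Borel function $c:\R^2\to\R$ such that $c(x,y)\le a(x)+b(y)$ for some real functions $a\in L^1(\mu)$ and $b\in L^1(\nu)$. The associated transport problem is
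\[
 \mathbf P(c):=\sup_{\P\in\Mc(\mu,\nu)}\E^\P[c(X,Y)]\in[-\infty,\infty),
\]
and a \emph{solution} is a plan attaining the supremum. Subtracting $a(x)+b(y)$ from $c$ shifts all expectations by the same finite constant and affects none of the hypotheses below. \emph{In the proofs we may therefore assume that $c\le0$.}

If $c\le 0$ is continuous, compactness immediately yields a solution. It is well known that, the marginals being fixed, less regularity suffices (cf.\ \cite[Section 7.2]{BeNuTo17}). We need the following version.

\begin{Proposition}\label{prop:attain}
Let $c$ be a performance function such that $d_x:=c(x,\cdot)-c(0,\cdot)$ is continuous for each $x\in\R$. Then $\mathbf P(c)$ has a solution.
\end{Proposition}

\begin{proof}
Assume $c\le0$. The map $x\mapsto d_x$ into the Polish space $C(\R)$, with locally uniform convergence, is Borel, since the Borel $\sigma$-field of $C(\R)$ is generated by the evaluations. Let $\varepsilon>0$. Lusin's theorem provides compact sets $K,L$ with $\mu(K^c)+\nu(L^c)\le\varepsilon$ such that the restrictions of $x\mapsto d_x$ to $K$ and of $c(0,\cdot)$ to $L$ are continuous. Then the restriction of $c$ to $K\times L$ is continuous. For $n\ge1$, extend $c\vee(-n)$ from $K\times L$ to a continuous function $g:\R^2\to[-n,0]$. We have
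\[
 \big|\E^\P[c\vee(-n)]-\E^\P[g]\big|\le n\varepsilon\quad\text{for all }\P\in\Mc(\mu,\nu).
\]
Thus $\P\mapsto\E^\P[c\vee(-n)]$ is a uniform limit of continuous functions. Its infimum over $n$, which is $\E^\P[c]$, is upper semicontinuous and attains its maximum on the compact set $\Mc(\mu,\nu)$.
\end{proof}

\section{Monotone transport plans}\label{sec:monotone}

\begin{Definition}[\cite{BeJu16}]
A plan $\P\in\Mc(\mu,\nu)$ is \emph{left-monotone} if it is concentrated on a Borel set $\Gamma\subset\R^2$ containing no three points $(x,y_0)$, $(x,y_1)$, $(x',y')$ with
\begin{equation}\label{eq:forbidden}
 x<x'\quad\text{and}\quad y_0<y'<y_1.
\end{equation}
\end{Definition}

The martingale Spence--Mirrlees condition of \cite{HeTo16,BeHeTo17} asks that $c$ be continuously differentiable in $x$, with $c_x(x,\cdot)$ strictly convex for every $x$. Integration in $x$ shows that it implies
\begin{equation}\label{eq:SM}
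 c(x',\cdot)-c(x,\cdot)\ \text{ is strictly convex whenever }x<x'.
\end{equation}
As in \cite{NuSt18}, we work with this weaker condition.

\begin{Theorem}\label{thm:monotone}
Let $c$ be a performance function satisfying \eqref{eq:SM}, with $\mathbf P(c)>-\infty$. Then $\mathbf P(c)$ has a solution, and every solution is left-monotone.

In particular, $\Mc(\mu,\nu)$ contains a left-monotone plan.
\end{Theorem}

\begin{proof}
Each function $c(x,\cdot)-c(0,\cdot)$ is convex or concave, hence continuous, so Proposition \ref{prop:attain} gives a solution. The last assertion follows from the first two by taking $c(x,y)=\arctan(x)\sqrt{1+y^2}$.

Now assume $c\le0$, let $\P$ be a solution, and set
\[
 \Q(dx,dy_0,dy_1):=\mu(dx)\,\P_x(dy_0)\,\P_x(dy_1).
\]
Let $F\subset\R^5$ be the open set of all $z=(x,y_0,y_1,x',y')$ satisfying \eqref{eq:forbidden}.

\smallskip
\noindent\emph{Step 1: $(\Q\otimes\P)(F)=0$.} For $z\in F$, write $y'=\lambda y_0+(1-\lambda)y_1$ with $\lambda=\lambda(z)\in(0,1)$, and put
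\begin{align*}
 \alpha_z&:=\lambda\delta_{(x,y_0)}+(1-\lambda)\delta_{(x,y_1)}+\delta_{(x',y')},\\
 \beta_z&:=\lambda\delta_{(x',y_0)}+(1-\lambda)\delta_{(x',y_1)}+\delta_{(x,y')}.
\end{align*}
These two measures have the same marginals. They also give the same integral to $h(X)(Y-X)$, namely $h(x)(y'-x)+h(x')(y'-x')$. With $g:=c(x',\cdot)-c(x,\cdot)$, condition \eqref{eq:SM} yields
\begin{equation}\label{eq:gain}
 \beta_z(c)-\alpha_z(c)=\lambda g(y_0)+(1-\lambda)g(y_1)-g(y')>0.
\end{equation}
Let $\alpha:=\int_F\alpha_z\,d(\Q\otimes\P)$ and $\beta:=\int_F\beta_z\,d(\Q\otimes\P)$. Under $\Q\otimes\P$, each of the pairs $(x,y_0)$, $(x,y_1)$, $(x',y')$ has law $\P$. Hence $\alpha\le3\P$, and
\[
 \P':=\P+\tfrac13(\beta-\alpha)
\]
is a non-negative measure. The measures $\alpha$ and $\beta$ have the same marginals, and so have finite first moments. By Fubini's theorem they give the same integral to $h(X)(Y-X)$ for bounded Borel $h$. In view of \eqref{eq:mart}, $\P'\in\Mc(\mu,\nu)$.

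Since $c\le0$, we have $0\ge\beta(c)\ge\alpha(c)\ge3\,\mathbf P(c)>-\infty$. If $F$ had positive measure, \eqref{eq:gain} would give $\beta(c)>\alpha(c)$, and $\P'$ would perform strictly better than $\P$.

\smallskip
\noindent\emph{Step 2: the set $\Gamma$.} Being open and null, $F$ does not meet $\supp\Q\times\supp\P$. Define
\[
 \Gamma:=\big\{(x,y)\in\supp\P:\ y\in\supp\P_x,\ \ (\delta_x\otimes\P_x\otimes\P_x)(\supp\Q)=1\big\}.
\]
The last condition is Borel in $x$ and holds $\mu$-a.e. The condition $y\in\supp\P_x$ fails exactly on the union of the $\P$-null Borel sets $\{x:\P_x(I)=0\}\times I$, where $I$ runs over the open intervals with rational endpoints. So $\Gamma$ is Borel and $\P(\Gamma)=1$.

If $(x,y_0),(x,y_1),(x',y')\in\Gamma$, then $(x,y_0,y_1)$ belongs to the support of $\delta_x\otimes\P_x\otimes\P_x$, hence to the closed set $\supp\Q$. As $(x',y')\in\supp\P$, the point $(x,y_0,y_1,x',y')$ is not in $F$.
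\end{proof}

\begin{Remark}
The assumption $\mathbf P(c)>-\infty$ is implicit in \cite[Theorem 3.3]{BeHeTo17} and explicit in the corresponding results of \cite{BeJu16}. It cannot be dropped, because every plan is a solution when $\mathbf P(c)=-\infty$.
\end{Remark}

\section{Uniqueness of the left-monotone plan}\label{sec:unique}

\begin{Lemma}\label{lem:max}
Let $\P,\P'\in\Mc(\mu,\nu)$, with $\P$ left-monotone. Then
\[
 \E^\P\big[|Y-k|\one_{\{X\le s\}}\big]\le\E^{\P'}\big[|Y-k|\one_{\{X\le s\}}\big]\quad\text{for all }s,k\in\R.
\]
\end{Lemma}

\begin{proof}
Fix $s$, and let $u(k)$ be the left side minus the right side. The function $u$ is continuous. It tends to $0$ at $\pm\infty$: indeed $|Y-k|-|k|$ is dominated by $|Y|$ and tends to $\mp Y$, while $\one_{\{X\le s\}}$ and $Y\one_{\{X\le s\}}$ each have the same expectation under both plans. Suppose that $u$ takes a positive value, and let $k^*$ be the \emph{largest} point at which $u$ attains its maximum.

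Let $\Gamma$ be as in the definition of left-monotonicity for $\P$. There must be points $(x,y_0),(x,y_1)\in\Gamma$ with
\[
 x\le s\quad\text{and}\quad y_0<k^*<y_1.
\]
Otherwise, for $\mu$-a.e.\ $x\le s$, the law $\P_x$, whose mean is $x$, would be concentrated on $(-\infty,k^*]$ or on $[k^*,\infty)$. By Jensen's inequality for $\P'$ we would then have
\[
 \E^\P\big[|Y-k^*|\one_{\{X\le s\}}\big]=\int_{(-\infty,s]}|x-k^*|\,\mu(dx)\le\E^{\P'}\big[|Y-k^*|\one_{\{X\le s\}}\big],
\]
contrary to $u(k^*)>0$.

Left-monotonicity now gives $\P[X>s,\ y_0<Y<y_1]=0$. Since $Y$ has law $\nu$ under both plans,
\[
 u(k)=\E^{\P'}\big[|Y-k|\one_{\{X>s\}}\big]-\E^{\P}\big[|Y-k|\one_{\{X>s\}}\big].
\]
The first term is convex in $k$, and the second is affine on $[y_0,y_1]$. Hence $u$ is convex on $[y_0,y_1]$. This is impossible, because $u(y_0)\le u(k^*)$ and $u(y_1)<u(k^*)$.
\end{proof}

\begin{Theorem}\label{thm:main}
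For any $\mu\preceq\nu$, the set $\Mc(\mu,\nu)$ contains exactly one left-monotone plan. This plan solves $\mathbf P(c)$ for every performance function $c$ satisfying \eqref{eq:SM}, in particular under the martingale Spence--Mirrlees condition. If $\mathbf P(c)>-\infty$, it is the only solution.
\end{Theorem}

\begin{proof}
Existence is part of Theorem \ref{thm:monotone}. If $\P$ and $\P'$ are both left-monotone, Lemma \ref{lem:max} applies in both directions, so its two sides are equal for all $s$ and $k$. Taking second derivatives in $k$ in the sense of distributions, we get
\[
 \P[X\le s,\ Y\in\cdot\,]=\P'[X\le s,\ Y\in\cdot\,]\quad\text{for all }s,
\]
and thus $\P=\P'$.

If $\mathbf P(c)=-\infty$, every plan is a solution. Otherwise, by Theorem \ref{thm:monotone}, a solution exists and every solution equals the unique left-monotone plan.
\end{proof}

\begin{Remark}
The laws $\P[X\le s,\,Y\in\cdot\,]$, $\P\in\Mc(\mu,\nu)$, all have the same mass and mean. Lemma \ref{lem:max} therefore says that the left-monotone plan makes this law minimal in convex order, which identifies it with the left-curtain coupling of \cite{BeJu16}. The statements for right-monotone plans follow by the reflection $(x,y)\mapsto(-x,-y)$.
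\end{Remark}

\end{document}
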